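\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs,tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{citethm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Burn}{\mathscr{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tot}{Tot}

\title{Functoriality of Khovanov spectra via unlinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lawson, Lipshitz and Sarkar's theorem that a link
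cobordism induces a map of Khovanov spectra, well defined up to homotopy and
sign. The proof uses no invariants of tangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof that the Khovanov spectrum
\cite{LS14a,HKK16,LLS20} is a functor on link cobordisms, up to sign. The
statement was conjectured by Lipshitz and Sarkar \cite{LS14b} and first proved
by Lawson, Lipshitz and Sarkar \cite{LLS22}:

\begin{theorem}\label{thm:main}
Let $L_0,L_1$ be oriented link diagrams in $\RR^2$. An oriented cobordism
$\Sigma\subset[0,1]\times\RR^3$ from $L_0$ to $L_1$ induces maps
\[
  \X(\Sigma)\colon \X^j(L_0)\to\X^{j-\chi(\Sigma)}(L_1)
\]
which, up to homotopy and sign, depend only on the isotopy class of $\Sigma$
rel boundary. For composable cobordisms,
\[
  \X(\Sigma')\circ\X(\Sigma)\simeq\pm\X(\Sigma'\circ\Sigma).
\]
The map for a single Reidemeister move is the equivalence of \cite{LS14a}, and
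the map for a single birth, death or saddle is that of \cite{LS14b}.
\end{theorem}

The sign refers to the additive structure of the stable homotopy category, and
one sign serves for all $j$.

For Khovanov homology the corresponding theorem is due to Jacobsson
\cite{Jac04}, who checked Carter and Saito's movie moves \cite{CS93} one at a
time. Khovanov \cite{Kho06} and Bar-Natan \cite{Bar05} shortened the check by
showing that the invariants of certain tangles have no automorphisms besides
$\pm1$. Clark, Morrison and Walker \cite{CMW09} used duality to identify the
relevant groups of maps with the homology of an unlink in its extreme quantum
grading. The proof in \cite{LLS22} lifts this line of argument to spectra. It
needs spectral arc algebras and their modules \cite{LLS23}, multicategories of
tangles, a gluing theorem, and a duality theorem.

We reach the same unlink by drawing it in the link diagram. Suppose a movie $M$
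takes place in a disk and starts with $n$ disjoint arcs. Create $n$ circles,
run $M$ on them, and then attach the result to the rest of the link by $n$
saddles. The saddles are far from $M$, so they may be performed before $M$
instead, and then they cancel the births. Thus the map induced by $M$ on any
link is determined by the map it induces on a split unlink. For the movies in
the movie moves, the latter map is a unit in $\pi_0\Sph=\ZZ$.

The factorization through a split unlink is due to Baldwin, Hedden and Lobb
\cite{BHL19}. They use it to define Reidemeister maps of spectral sequences,
and obtain invariance under movie moves from Jacobsson's theorem. Here we prove
the factorization directly, as an identity between maps of spectra, and deduce
the movie moves from it. Saltz \cite{Sal17} also derives functoriality, for
chain complexes over $\ZZ/2$, from axioms about split unions and distant
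handles, but he passes through Bar-Natan's tangle invariant. Our reduction to
crossingless tangles in Lemma~\ref{lem:rigid} is Bar-Natan's
\cite[Section~8]{Bar05}.

The inputs are the construction of the spectrum and of its elementary maps, and
the Carter--Saito theorem. We use no result of \cite{LLS22}, and we do not
assume that Khovanov homology is functorial. The extension to tangle cobordisms
that is also proved in \cite{LLS22} is not treated here.

Section~\ref{sec:background} recalls these inputs. Section~\ref{sec:local}
proves three locality properties of the elementary maps.
Section~\ref{sec:unlink} contains the reduction to unlinks, and
Section~\ref{sec:proof} applies it to the movie moves.

\section{Background and conventions}\label{sec:background}

\emph{Wherein we} recall how a \textsc{cube in the Burnside category} gives a
spectrum, write down the \textsc{maps for elementary cobordisms}, and record
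what we need to know about the \textsc{movie moves}.

We write $f\doteq g$ if $f$ is homotopic to $g$ or to $-g$. All spectra are
finite, so by Whitehead's theorem a homology isomorphism is an equivalence.

\subsection{Cubes and their realizations}

Let $\Burn$ be the Burnside $2$-category of finite sets, finite
correspondences, and bijections of correspondences. A \emph{cube} on a finite
set $C$ is a $2$-functor $F$ from the poset $\{0<1\}^C$ to $\Burn$. Its
\emph{generators} are the elements of the sets $F(v)$. Counting elements of
correspondences gives a cube of free abelian groups, with total complex
$\Tot F$. Cubes $F$ on $C$ and $G$ on $C'$ have a product $F\times G$ on
$C\sqcup C'$. A cube on $C\sqcup\{c\}$ is the same thing as a natural
transformation $F_0\to F_1$ of cubes on $C$. See \cite{LLS17} for details.

There is a symmetric monoidal functor of $\infty$-categories from $\Burn$ to
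spectra that sends a set $A$ to $\bigvee_A\Sph$, and a correspondence to a map
inducing its matrix on $H_0$. It is provided by Elmendorf--Mandell $K$-theory
\cite{EM06,HKK16}; see also \cite[Section~8]{LLS20}. The \emph{realization}
$|F|$ is the total cofiber of the resulting cube of spectra. It is functorial
in $F$, and there are natural identifications
\begin{equation}\label{eq:real}
  H_*|F|\cong H_*(\Tot F),\qquad |F\times G|\simeq |F|\wedge|G|.
\end{equation}
The second is associative and symmetric; it holds because the smash product is
exact in each variable. If $P_v$ is the cube with a single generator, at the
vertex $v$, then $|P_v|$ is a sphere. So $|P_v\times F|$ is a suspension of
$|F|$, by an identification that is natural in $F$ and canonical up to sign.

A set $S$ of generators is \emph{closed} if no element of an edge
correspondence has its source in $S$ and its target outside $S$. In that case
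$F$ restricts to cubes on $S$ and on its complement $S^c$. There are an
inclusion $F|_S\to F$ and a projection $F\to F|_{S^c}$, which give a short
exact sequence of total complexes.

Call a cube \emph{plain} if each element of each edge correspondence is
determined by its source and target. Call a natural transformation \emph{plain}
if its components are partially defined injections. Isomorphisms, inclusions,
projections, and their composites are plain.

\begin{lemma}\label{lem:plain}
A plain transformation between plain cubes is determined, up to isomorphism, by
its effect on generators. So a diagram of such transformations commutes if it
commutes on generators.
\end{lemma}

\begin{proof}
Besides its components $\eta_v$, a transformation $\eta\colon F\to G$ consists
of bijections $\eta_w\circ F(v\to w)\cong G(v\to w)\circ\eta_v$ that are
compatible with composition. If $v\to w$ is an edge, each side has at most one
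element with a given source and target, so the bijection is forced. Every
morphism is a composite of edges, so the other bijections are forced too.
\end{proof}

\subsection{Khovanov spectra and gradings}

Let $V=\ZZ[X]/(X^2)$, with $\Delta(1)=1\otimes X+X\otimes1$,
$\Delta(X)=X\otimes X$, $\epsilon(1)=0$ and $\epsilon(X)=1$. A link diagram $L$
has a plain cube $F_L$ on its set of crossings \cite{HKK16,LLS17,LLS20}. The
set $F_L(v)$ consists of the labelings by $1$ and $X$ of the circles of the
resolution $L_v$. The edge correspondences record the nonzero matrix entries of
multiplication and $\Delta$, so $\Tot F_L$ is the Khovanov complex.

The bijection on a $2$-dimensional face is forced, except when a circle splits
and merges again. There it is given by the ladybug matching, a rule that
depends only on the isotopy class of that circle and its two surgery arcs.
Hence the evident bijections of generators give the following isomorphisms.
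\begin{enumerate}[label=(K\arabic*)]
\item\label{K:iso} $F_L\cong F_{\phi(L)}$, for $\phi$ an orientation-preserving
  diffeomorphism of $\RR^2$.
\item\label{K:prod} $F_{D\sqcup L}\cong F_D\times F_L$, for disjoint (possibly
  nested) diagrams $D$ and $L$.
\item\label{K:face} The face of $F_L$ on which a crossing is given its
  $i$-resolution is the cube of the diagram obtained by resolving it that way.
\end{enumerate}

The cube $F_L$ does not depend on an orientation. If $L$ is oriented, with
$n_\pm$ positive and negative crossings, put $\X(L)=\Sigma^{-n_+}|F_L|$. A
generator at $v$ has homological grading $n_--|v|$ and quantum grading
\[
  \#\{\text{labels }X\}-\#\{\text{labels }1\}-|v|+2n_--n_+,
\]
where $|v|$ is the sum of the entries of $v$. The quantum grading gives a
splitting $\X(L)=\bigvee_j\X^j(L)$. We have
$\X(\varnothing)=\X^0(\varnothing)=\Sph$, and \ref{K:prod} gives
$\X(D\sqcup L)\simeq\X(D)\wedge\X(L)$.

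These are the conventions of \cite{LLS22}. To compare with \cite{LS14a,LS14b},
whose maps are contravariant, mirror the diagrams, read cobordisms backward,
and write $x_-,x_+$ for $1,X$.

\subsection{The elementary maps}\label{sec:maps}

Let $T$ be a tangle diagram in a disk $B\subset\RR^2$. An \emph{exterior} is a
tangle diagram $E$ outside $B$ such that $T\cup E$ is a link diagram. A
\emph{matching} is a tangle diagram, possibly empty, with no crossings and no
closed components. A \emph{state} of $T$ is a resolution of $T$ together with a
labeling of its closed circles. Every generator of $F_{T\cup E}$ restricts to a
state, so a set of states specifies a set of generators for every $E$.

The invariance proof of \cite{LS14a} uses three \emph{basic Reidemeister
moves}. They create, respectively, a kink of one sign, a bigon, and the braid
$\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. Each starts
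at a matching. Any ordinary Reidemeister move is a composite, inside its own
disk, of basic moves, their inverses and planar isotopies. We fix such a
decomposition for each, leaving basic moves as they are.

The Reidemeister maps in Theorem~\ref{thm:main} are defined by the following
cancellations in the Khovanov complex.

\begin{citethm}[{\cite[proofs of Propositions 6.2--6.4]{LS14a}}]
\label{thm:cancel}
For each basic move $a\to T$ there are sets of states
$S_0\supset S_1\supset\dots\supset S_r$ of $T$ with these properties.
\begin{enumerate}
\item $S_0$ contains all states, and $S_r$ is a single state whose arcs form
  the matching $a$.
\item For each $i<r$, one of the two sets $S_{i+1}$ and
  $S_i\setminus S_{i+1}$ is closed in $F_{T\cup E}|_{S_i}$ for all exteriors
  $E$.
\item For all $i<r$ and all $E$, the generators in $S_i\setminus S_{i+1}$ span
  an acyclic complex.
\end{enumerate}
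\end{citethm}

For example, if the $0$-resolution of a kink contains the small circle, one
keeps only the state in which that circle is labeled $X$. The Burnside form of
these cancellations appears in \cite{LLS17}, and the fact that they refer only
to states is also pointed out in \cite{LLS23}.

A \emph{move} is one of the following changes of an oriented diagram. The
\emph{support} of an isotopy is the closure of the set of points it moves. The
support of any other move is the disk in which it takes place.
\begin{itemize}
\item A \emph{planar isotopy}. Its map is induced by \ref{K:iso}.
\item A \emph{birth} or \emph{death}. Its map is the inclusion of the
  generators that label the small circle $1$, or the projection onto those that
  label it $X$.
\item A \emph{saddle} $L_0\to L_1$. Insert an extra crossing whose $0$- and
  $1$-resolutions are $L_0$ and $L_1$. By \ref{K:face}, the cube of this
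  diagram is a transformation $F_{L_0}\to F_{L_1}$, which we realize.
\item A \emph{basic Reidemeister move} $a\to T$ or its inverse.
  Theorem~\ref{thm:cancel} and \ref{K:iso}--\ref{K:face} give a zigzag of
  inclusions and projections
  \[
    P_v\times F_{a\cup E}\cong F_{T\cup E}|_{S_r}\leftrightarrow\dots
    \leftrightarrow F_{T\cup E}|_{S_0}=F_{T\cup E},
  \]
  where $v$ is the resolution underlying $S_r$. Each arrow realizes to an
  equivalence. The map of the move is the composite, and the inverse move is
  assigned the inverse map.
\end{itemize}
All these maps preserve the homological grading. Births and deaths lower the
quantum grading by $1$, saddles raise it by $1$, and the other moves preserve
it. A \emph{movie} $M$ is a finite sequence of moves, and $\X(M)$ is the
composite of their maps, taken up to $\doteq$. We write $M^r$ for $M$ run
backward.

These are the maps of \cite{LS14a,LS14b} in the language of cubes. Those papers
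use a CW spectrum with one cell for each generator, in which closed sets span
subcomplexes. Their maps are the inclusions and quotient maps for the same sets
of generators as above and, for a saddle, the Puppe map
$\Sigma|F_{L_0}|\to\Sigma|F_{L_1}|$ of the extra crossing. Up to sign, this
Puppe map is the suspension of our map.

The equivalences between the models \cite[Theorem~3]{LLS20} respect these
operations. They are constructed for an arbitrary cube, from choices of
embeddings and boxes that restrict to a closed set and to its complement, and
so they commute with inclusions, quotient maps and Puppe maps. The suspension
identifications for a cube supported on a face also agree up to sign. Indeed,
each model computes the total cofiber as a weighted colimit, with a weight that
is a sphere at the terminal vertex and contractible elsewhere, and such a
weight has only the self-equivalences $\pm1$.

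\subsection{Movie moves}\label{sec:moviemoves}

We number the movie moves as in \cite[Figures 11--13]{Bar05}.

\begin{citethm}[Carter--Saito \cite{CS93}; see {\cite[Section~8]{Bar05}}]
\label{thm:CS}
Up to isotopy rel boundary, every link cobordism is presented by a sequence of
planar isotopies, ordinary Reidemeister moves, births, deaths and saddles. Two
presentations of isotopic cobordisms are related by the following operations.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M:iso} Composing planar isotopies, deforming one rel its ends, or
  sliding another move through one.
\item\label{M:far} Exchanging consecutive moves with disjoint supports.
\item\label{M:loop} Applying one of the moves MM1--MM10 in a disk.
\item\label{M:morse} Applying one of the moves MM11--MM15 in a disk.
\end{enumerate}
The moves are taken with all their variants, including time reversal.
\end{citethm}

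We need only a rough description of the fifteen moves. Call a tangle diagram
\emph{peelable} if it is a matching, or if it is obtained from a peelable
diagram by attaching a collar in which two adjacent ends cross once. For
instance, braid diagrams are peelable. Each of MM1--MM10 says that a loop of
Reidemeister moves and planar isotopies is trivial, and each of these loops
passes through a peelable diagram \cite[Section~8]{Bar05}.

Each of MM11--MM15, read in one of its two directions, compares two movies that
start at a matching. Omitting planar isotopies, they have the following form.
\begin{center}
\begin{tabular}{ccp{3.5in}}
\toprule
Move & Initial arcs & The two movies\\
\midrule
MM11 & 1 & One does nothing. The other is a birth, then a saddle joining the
  new circle to the arc.\\
MM12 & 0 & A birth, then a Reidemeister I move.\\
MM13 & 2 & A Reidemeister I move on one arc, then a saddle joining that arc to
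  the other.\\
MM14 & 1 & A birth, then a Reidemeister II move.\\
MM15 & 3 & A Reidemeister II move on two arcs, then a saddle joining one of
  them to the third.\\
\bottomrule
\end{tabular}
\end{center}

\section{Locality of the elementary maps}\label{sec:local}

\emph{Wherein we} check that the elementary maps respect \textsc{planar
isotopies}, \textsc{split unions} and \textsc{distant saddles}.

\begin{proposition}\label{prop:local}
Let $m\colon D\to D'$ be a move.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{L:iso} The map of a planar isotopy $\phi$ depends only on the
  induced bijection of crossings and segments of the diagram, and it respects
  composition. If $\phi(m)$ is the image of $m$ under the final diffeomorphism,
  then
  \[
    \X(\phi(m))\circ\X(\phi)\doteq\X(\phi)\circ\X(m).
  \]
  In particular, $\phi$ and $m$ commute if their supports are disjoint.
\item\label{L:split} If a diagram $L$ is disjoint from $D$ and from the support
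  of $m$, then $\X(m\sqcup L)\doteq\X(m)\wedge\Id_{\X(L)}$.
\item\label{L:saddle} Up to $\doteq$, the map $\X(m)$ commutes with the map of
  any saddle whose support is disjoint from that of $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence of \ref{L:iso} follows from Lemma~\ref{lem:plain}. So do the
rest of \ref{L:iso} and all of \ref{L:split} when $m$ is an isotopy. In that
case \ref{L:saddle} is an instance of \ref{L:iso} for a saddle.

So let $m$ take place in a disk $B$, with exterior $E$. Then $\X(m)$ is the
realization of a zigzag $Z(m,E)$ of transformations, whose backward arrows
realize to equivalences. We claim that \ref{K:iso}--\ref{K:face} give
isomorphisms of zigzags
\begin{align*}
  Z(\phi(m),\phi(E))&\cong Z(m,E),\\
  Z(m,E\sqcup L)&\cong Z(m,E)\times F_L,\\
  Z(m,E)|_{c=i}&\cong Z(m,E_i).
\end{align*}
Here $c$ is a crossing of $E$, and $E_i$ is the result of giving it the
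$i$-resolution. If $m$ is a saddle, these are just \ref{K:iso}--\ref{K:face}
for the diagram with the extra crossing. Otherwise, every arrow of the zigzag
is plain: it keeps or discards a generator according to its state in $B$, or it
adds or forgets a fixed state. These operations commute, on generators, with
the three identifications. Lemma~\ref{lem:plain} now gives the claim.

The first isomorphism proves \ref{L:iso}. The second, with \eqref{eq:real},
proves \ref{L:split}. For \ref{L:saddle}, let $E_0\to E_1$ be the distant
saddle, and let $E$ be the exterior with the corresponding extra crossing $c$.
Read each cube in $Z(m,E)$ as a transformation in the direction $c$. By the
third isomorphism, $Z(m,E)$ becomes a commutative ladder from $Z(m,E_0)$ to
$Z(m,E_1)$. Up to suspension, its two end rungs realize to the saddle maps
before and after $m$. Inverting the backward arrows gives \ref{L:saddle}.
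\end{proof}

\section{Reduction to unlinks}\label{sec:unlink}

\emph{Wherein we} pull a movie off the link onto a \textsc{split unlink},
deduce that \textsc{distant moves commute}, and compute in the \textsc{extreme
quantum grading}.

\subsection{Pulling a movie off the link}

Fix an oriented matching $a$ of $n\ge0$ arcs in a disk $B$, and an oriented
exterior $E$. Choose slightly larger disks $B\subset B'\subset B''$ so that $E$
meets the collar $B''\setminus B$ in $2n$ radial arcs. Cut the collar along a
radius that misses these arcs, and regard it as a rectangle, as in
Figure~\ref{fig:collar}.

In the inner half $B'\setminus B$ draw the mirror image $\wh a$ of $a$. Then
$a\cup\wh a$ consists of $n$ disjoint circles, one for each arc of $a$. In the
outer half $B''\setminus B'$ draw the reflection of $\wh a$ across
$\partial B'$. Together with $E\setminus B''$, this reflection forms a link
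diagram $L$ lying outside $B'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65]
  \draw (0,-.4) rectangle (1.4,2.2); \node at (.7,.9) {$T$};
  \draw (1.4,0) arc (-90:90:.9); \draw (1.4,.6) arc (-90:90:.3);
  \draw (4.2,0) arc (270:90:.9); \draw (4.2,.6) arc (270:90:.3);
  \draw (4.2,-.4) rectangle (6.4,2.2); \node at (5.3,.9) {$E\setminus B''$};
  \draw[dashed] (2.8,-.7)--(2.8,2.5);
  \node at (1.1,-1) {$T\cup\wh a$}; \node at (4.9,-1) {$L$};
  \draw[->] (7,.9)--node[above]{$N$}(8.6,.9);
  \begin{scope}[xshift=9.2cm]
    \draw (0,-.4) rectangle (1.4,2.2); \node at (.7,.9) {$T$};
    \foreach \y in {0,.6,1.2,1.8} \draw (1.4,\y)--(4.2,\y);
    \draw (4.2,-.4) rectangle (6.4,2.2); \node at (5.3,.9) {$E\setminus B''$};
    \node at (3,-1) {$T\cup E$};
  \end{scope}
\end{tikzpicture}
\caption{\textbf{The movie in the collar.} Here $a$ consists of two nested
arcs. The dashed line is part of $\partial B'$.}
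\label{fig:collar}
\end{figure}

Join each arc of $\wh a$ to its reflection by a saddle, starting with the arcs
nearest to $\partial B'$, and then straighten the result. This is an oriented
movie $N$ from $\wh a\sqcup L$ to $E$, made of saddles and isotopies supported
in the open collar. For every tangle $T\subset B$ with the same oriented
boundary as $a$, it gives a map
\[
  \mu_T\colon\X(T\cup\wh a)\wedge\X(L)\to\X(T\cup E).
\]
Fix also a movie $b$ in $B'$ from $\varnothing$ to $a\cup\wh a$, made of births
and isotopies. The \emph{closure} of a movie $M\colon a\to T$ in $B$ is the
movie
\[
  \wh M=(M\cup\wh a)\circ b\colon\varnothing\to T\cup\wh a.
\]

\begin{lemma}\label{lem:pull}
The map $u=\mu_a\circ(\X(b)\wedge\Id)\colon\X(L)\to\X(a\cup E)$ is an
equivalence. For every movie $M\colon a\to T$ in $B$,
\begin{equation}\label{eq:pull}
  \X(M\cup E)\circ u\doteq\mu_T\circ\bigl(\X(\wh M)\wedge\Id\bigr).
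\end{equation}
\end{lemma}

\begin{proof}
The movie $b$ labels each circle of $a\cup\wh a$ by the unit $1\in V$. Each
saddle of $N$ then merges one of these circles, so far untouched, into the rest
of the diagram. So on Khovanov complexes $u$ is, up to sign, the isomorphism
taking each generator of $L$ to the corresponding generator of $a\cup E$. Hence
$u$ is an equivalence.

Parts \ref{L:iso} and \ref{L:saddle} of Proposition~\ref{prop:local} let us
move $N$ past $M$. Together with part \ref{L:split}, this gives
\[
  \X(M\cup E)\circ\mu_a\doteq\mu_T\circ\bigl(\X(M\cup\wh a)\wedge\Id\bigr).
\]
Now precompose with $\X(b)\wedge\Id$.
\end{proof}

\begin{corollary}\label{cor:far}
The maps of any two moves with disjoint supports commute up to $\doteq$.
\end{corollary}

\begin{proof}
If one move is an isotopy or a saddle, this is part of
Proposition~\ref{prop:local}. If one is a birth or a death, then by part
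\ref{L:split} the two maps act on different factors of a smash product.

Let $m$ and $m'$ be Reidemeister moves. After inverting $m$ if necessary, it is
a basic move $a\to T$ in a disk $B$, so $a$ is a matching. Choose $B''$
disjoint from the support of $m'$. Then $m'$ is also a move of $L$. Its map
commutes with $\mu_a$ and $\mu_T$ by parts \ref{L:iso} and \ref{L:saddle}, and
with $\X(b)\wedge\Id$ and $\X(\wh m)\wedge\Id$ by part \ref{L:split}. So it
commutes with
$\X(m\cup E)\doteq\mu_T\circ(\X(\wh m)\wedge\Id)\circ u^{-1}$.
\end{proof}

\subsection{Movies of unlinks}

\begin{definition}
An \emph{absorption} is a saddle that merges a crossingless circle with a
different component of the link. A movie of link diagrams is \emph{tame} if it
consists of planar isotopies, Reidemeister moves, births and absorptions.
\end{definition}

\begin{lemma}\label{lem:tame}
If $W,W'\colon\varnothing\to U$ are tame movies, then $\X(W)\doteq\X(W')$ and
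$\X(W^r)\doteq\X(W'^r)$.
\end{lemma}

\begin{proof}
On link types, a birth adds a split unknot and an absorption deletes one. So
every frame $D$ of $W$ is a diagram of an unlink, say with $k(D)$ components.
By Reidemeister invariance, $H_*\X(D)\cong V^{\otimes k(D)}$. In particular,
$\X^{-k(D)}(D)$ and $\X^{k(D)}(D)$ each have homology $\ZZ$.

Each move $D\to D'$ of $W$ takes quantum grading $-k(D)$ to $-k(D')$. On
homology, a birth $x\mapsto1\otimes x$ is split injective. An absorption is
split surjective, because it sends $1\otimes x$ to $x$. The other moves are
isomorphisms. A split injection or split surjection $\ZZ\to\ZZ$ is an
isomorphism, so $\X(W)$ is an equivalence $\Sph\to\X^{-k(U)}(U)$. The same
holds for $W'$. Two such equivalences differ by a unit of $\pi_0\Sph=\ZZ$,
which proves the first claim.

Each reversed move $D'\to D$ takes quantum grading $k(D')$ to $k(D)$. A death
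is split surjective because $\epsilon(X)=1$. A reversed absorption is split
injective because $(\epsilon\otimes\Id)\Delta=\Id$. So $\X(W^r)$ restricts to
an equivalence $\X^{k(U)}(U)\to\Sph$, and it is zero on the other summands for
grading reasons. The same holds for $W'$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:key}
Let $a$ be a matching in $B$, and let $M,M'\colon a\to T$ be movies in $B$
whose closures are tame. Then for every exterior $E$,
\[
  \X(M\cup E)\doteq\X(M'\cup E)
  \qquad\text{and}\qquad
  \X(M^r\cup E)\doteq\X(M'^r\cup E).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tame}, the right side of \eqref{eq:pull} is the same for $M$
and $M'$ up to sign. Since $u$ is an equivalence, the first claim follows.

For the second, run the proof of Lemma~\ref{lem:pull} backward. The movie $N^r$
gives maps $\delta_T\colon\X(T\cup E)\to\X(T\cup\wh a)\wedge\X(L)$. The
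composite $u'=(\X(b^r)\wedge\Id)\circ\delta_a$ splits off $n$ circles and
applies $\epsilon$ to each. It is an equivalence, because
$(\epsilon\otimes\Id)\Delta=\Id$. Moving $N^r$ past $M^r$ gives
\[
  u'\circ\X(M^r\cup E)\doteq\bigl(\X((\wh M)^r)\wedge\Id\bigr)\circ\delta_T,
\]
and Lemma~\ref{lem:tame} applies again.
\end{proof}

\section{Functoriality of the Khovanov spectrum}\label{sec:proof}

\emph{Wherein we} show that \textsc{peelable tangles are rigid}, and then
dispose of the \textsc{movie moves}.

\subsection{A rigidity result}

Call a movie \emph{invertible} if it consists of planar isotopies and
Reidemeister moves. For such a movie, $\X(M^r)\doteq\X(M)^{-1}$.

\begin{lemma}\label{lem:rigid}
Let $T\subset B$ be peelable, and let $M\colon T\to T$ be an invertible movie
in $B$. Then $\X(M\cup E)\doteq\Id$ for every exterior $E$. Consequently, two
invertible movies in $B$ from $T$ to the same tangle induce the same map up to
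$\doteq$.
\end{lemma}

\begin{proof}
We induct on the number of crossings of $T$. If $T$ is a matching, apply
Proposition~\ref{prop:key} to $M$ and the empty movie.

Otherwise $T=T_0\cup\sigma$, where $T_0$ is peelable and $\sigma$ is a collar
with one crossing. By a Reidemeister II move and isotopies outside $B$, change
$E$ to an exterior $\sigma^{-1}\cup E'$, where $\sigma^{-1}$ is a collar of $B$
whose crossing is inverse to that of $\sigma$. By Corollary~\ref{cor:far}, this
conjugates $\X(M\cup E)$ to $\X(M\cup\sigma^{-1}\cup E')$.

Enlarge the disk to include $\sigma^{-1}$. In the larger disk, canceling
$\sigma$ against $\sigma^{-1}$ gives an invertible movie $R$ from
$T\cup\sigma^{-1}$ to $T_0$, extended radially. By induction, the loop
$R\circ(M\cup\sigma^{-1})\circ R^r$ induces $\pm\Id$ for the exterior $E'$.
Hence so does $M\cup\sigma^{-1}$, and $\X(M\cup E)\doteq\Id$.
\end{proof}

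\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a presentation of $\Sigma$ as in Theorem~\ref{thm:CS}, and decompose its
Reidemeister moves into basic ones. Let $M$ be the resulting movie, and set
$\X(\Sigma)=\X(M)$. This map shifts the quantum grading by the number of
saddles minus the number of births and deaths, which is $-\chi(\Sigma)$. We
check that it is unchanged, up to $\doteq$, by the operations of
Theorem~\ref{thm:CS}.

Operation \ref{M:iso} is covered by Proposition~\ref{prop:local}\ref{L:iso},
and \ref{M:far} by Corollary~\ref{cor:far}. For \ref{M:loop}, conjugate the
loop so that it is based at a peelable diagram, and apply
Lemma~\ref{lem:rigid}.

For \ref{M:morse}, in either direction, Proposition~\ref{prop:key} shows that
it suffices for the movies in the table of Section~\ref{sec:moviemoves} to have
tame closures. None of them contains a death, so we need only look at the
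saddles. In MM11 the saddle absorbs the newborn circle. In MM13 and MM15 the
saddle joins two different arcs, one of which took no part in the Reidemeister
move. In the closure, different arcs lie on different components, and that arc
lies on a crossingless circle. So these saddles are absorptions too. Thus
$\X(\Sigma)$ is well defined up to homotopy and sign.

Concatenating presentations of $\Sigma$ and $\Sigma'$ gives a presentation of
$\Sigma'\circ\Sigma$, which proves the composition formula.

Finally, a birth, death or saddle has the map of \cite{LS14b} by definition
(Section~\ref{sec:maps}). The map that \cite{LS14a} gives a Reidemeister move
is induced by a sequence of basic moves, their inverses and isotopies in the
disk of the move. One end of the move is a matching or a braid. So by
Lemma~\ref{lem:rigid} all such sequences induce the same map up to $\doteq$,
and this map is $\X(\Sigma)$.
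\end{proof}

\section*{Table of notation}

\begin{center}
\begin{tabular}{cp{3.9in}}
\toprule
Notation & Meaning\\
\midrule
$f\doteq g$ & $f$ is homotopic to $g$ or to $-g$\\
$F_L$, $|F|$ & The cube of a diagram; the realization of a cube\\
$P_v$ & The cube with one generator, at the vertex $v$\\
$\X(L)$, $\X(M)$ & The spectrum of a diagram; the map of a movie\\
$B$, $T$, $E$ & A disk, a tangle inside it, and an exterior\\
$a$, $\wh a$ & A matching and its mirror image\\
$M^r$, $\wh M$ & The reverse and the closure of a movie\\
$\mu_T$, $\delta_T$ & The maps induced by the collar movies $N$ and $N^r$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
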